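\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Symplectic homology K3 surfaces with finite symmetry]{Symplectic homology K3 surfaces with finite symmetry and the rational blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use symplectic resolutions and the symplectic rational blow-up to determine the diffeomorphism type of symplectic homology K3 surfaces with a finite symmetry that acts non-trivially on the canonical bundle. If the symmetry has prime order, the manifold is diffeomorphic to the K3 surface, with two possible exceptions: free involutions, and symmetries of order three with exactly three fixed points. In particular, there is no exotic example with a finite symmetry that fixes a surface, or with a cyclic symmetry of order at least four acting faithfully on the canonical bundle. In the two exceptional cases, the same conclusion holds as soon as the quotient contains a Lagrangian pinwheel.
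\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed symplectic $4$-manifold with $c_1=0$ is called \emph{symplectic Calabi--Yau}. The known examples are the K3 surface and torus bundles over the torus, and it is a central open problem whether there are others. Morgan and Szab\'o \cite{MS} showed that a simply connected one is homeomorphic to the K3 surface. Bauer \cite{Bau} and Li \cite{Li} showed that in general the Betti numbers are those of a known example. The diffeomorphism type is understood only for manifolds that come with a special description, such as the symplectic sums studied by Usher \cite{Ush}.

W.~Chen \cite{Ch1,Ch2,Ch3} proposed to approach the problem through finite symmetries. He showed that suitable quotients have rational or ruled resolutions. For $b_1>0$ he determined the fixed point sets and, in several cases, the diffeomorphism type. He also showed that symplectic $4$-orbifolds with vanishing canonical class lead, through a cyclic cover, to symplectic Calabi--Yau manifolds with such symmetries. Recently Jo and Park \cite{JP} proved that, when their singularities are isolated, these orbifolds have non-negative orbifold Euler characteristic.

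We consider the case $b_1=0$. A \emph{symplectic homology K3 surface} is a closed symplectic $4$-manifold with $c_1=0$ that has the integral homology and the intersection form of the K3 surface. Every simply connected symplectic Calabi--Yau manifold is of this kind.

\begin{question}
Suppose that a symplectic homology K3 surface has a finite symplectic symmetry that acts non-trivially on its canonical bundle. Is it diffeomorphic to the K3 surface?
\end{question}

\subsection{Main results}

A symplectomorphism of finite order multiplies a suitable trivialization of the canonical bundle by a root of unity, which we call its \emph{multiplier}; see Section~\ref{sec:mult}. For complex K3 surfaces, the automorphisms of prime order with non-trivial multiplier were classified in \cite{AST}, building on work of Nikulin.

\begin{maintheorem}[Theorems \ref{thm:inv} and \ref{thm:odd}]\label{thm:A}
Let $M$ be a symplectic homology K3 surface with a symplectomorphism $g$ of prime order $p$ and non-trivial multiplier. Then $M$ is diffeomorphic to the K3 surface, except possibly if
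\begin{enumerate}
\item $p=2$ and $g$ has no fixed points, or
\item $p=3$ and $g$ has exactly three fixed points.
\end{enumerate}
\end{maintheorem}

The exceptions disappear in two natural situations. The first rules out cyclic branched covers as a source of exotic examples.

\begin{maintheorem}[Section \ref{sec:composite}]\label{thm:B}
Let $M$ be a symplectic homology K3 surface with a symplectomorphism $g$ of finite order $m>1$. Assume that either
\begin{enumerate}
\item $g$ fixes a surface pointwise, or
\item $m\geq4$ and the multiplier of $g$ is a primitive $m$-th root of unity.
\end{enumerate}
Then $M$ is diffeomorphic to the K3 surface.
\end{maintheorem}

What remains of Theorem~\ref{thm:A} reduces to finding a single Lagrangian.

\begin{maintheorem}[Section \ref{sec:pinwheel}]\label{thm:C}
Let $M$ and $g$ be as in one of the two exceptional cases of Theorem~\ref{thm:A}. If $(M\setminus\Fix g)/\langle g\rangle$ contains a Lagrangian pinwheel, then $M$ is diffeomorphic to the K3 surface.
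\end{maintheorem}

Our setup resembles the one that Adaloglou and Hauber \cite{AH} use for Lagrangian pinwheels. They replace a pinwheel by a chain of symplectic spheres and observe that the discrepancies of the chain increase $c_1\cdot[\omega]$, so that the new manifold is rational. They then determine the chain by a calculation in the homology lattice. Similarly, the fixed set of $g$ becomes a symplectic divisor $D$ in a rational surface $Y$. For quotients, the rationality of $Y$ is due to Chen \cite{Ch1}. The rational blow-up, as used in \cite{AH}, proves Theorem~\ref{thm:C}, by creating a fixed sphere out of a pinwheel, and its inverse is used for involutions.

There are then two parts to the proof. The constructive part gives conditions under which $(Y,D)$ is diffeomorphic to a complex pair. The main one is the existence of a ruling whose fibres meet $D$ three times. That three points on a sphere have no moduli has long been used for trigonal pseudoholomorphic curves, see \cite{Ore}. The homological part shows that one of our conditions always holds. It uses the invariant lattice of $M$ and the equation $\chi(M)=24$.

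\begin{rem}
To our knowledge the diffeomorphism type was not known for these actions when $p$ is odd. The case of involutions is close to the work of Siebert and Tian \cite{ST}, and for $p=2$ Theorem~\ref{thm:C} overlaps with Dorfmeister's study of sums along spheres \cite{Dor}. We do not settle the two exceptional cases unconditionally. Both occur on complex K3 surfaces. We also make no claim about manifolds with $b_1>0$, or about the symplectomorphism type of $M$.
\end{rem}

\subsection{Organization}
In Section~\ref{sec:prelim} we fix notation and recall what we need about rational surfaces. In Section~\ref{sec:resolve} we resolve the quotient and treat involutions, as an introduction to the method. Section~\ref{sec:construct} contains the constructive part of the proof and Section~\ref{sec:determine} the homological part. Theorems~\ref{thm:B} and~\ref{thm:C} are deduced in Section~\ref{sec:cor}. Two lattice computations are placed in the appendices.

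\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify homology and cohomology by Poincar\'e duality, and write $K=-c_1$ for the canonical class and $\chi$ for the Euler characteristic. Put $X_n=\CP^2\#n\overline{\CP^2}$.

A \emph{symplectic divisor} is a finite union of embedded surfaces that meet transversally, have no triple points, and are $J$-holomorphic for some tame $J$. A pair $(Y,D)$ is \emph{complex} if $Y$ has a complex structure for which the components of $D$ are complex curves, with the given orientations on $Y$ and on the components. This depends only on the oriented diffeomorphism type of the pair.

We use Kodaira's symbols $I_n,II,III,IV,I_n^*,IV^*,III^*,II^*$ for curves $T=\sum\mu_i\Theta_i$, where the multiplicities $\mu_i$ have greatest common divisor one \cite[Chapter V]{BHPV}. The first four types are reduced, and the last four have a component of multiplicity two.

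\subsection{Recollections on rational surfaces}
A class is \emph{exceptional} if it is represented by a symplectic sphere of square $-1$. A \emph{standard basis} of $H_2(X_n;\Z)$ is a basis $H,E_1,\dots,E_n$ coming from a presentation as a symplectic blow-up, or obtained from such a basis by permutations and Cremona transformations. In a standard basis $K=-3H+\sum E_i$ and the $E_i$ are exceptional. A class is \emph{$J$-nef} if it pairs non-negatively with every $J$-holomorphic curve. We use the following facts; see \cite{Wen} for background.

\begin{enumerate}
\item[(R1)] A closed symplectic $4$-manifold with $b_1=0$ and $K\cdot[\omega]<0$ is rational \cite{Liu,OO}.
\item[(R2)] In a rational surface, a class with $E^2=K\cdot E=-1$ that is represented by a smooth sphere is exceptional \cite{LL}. In $X_n$ with $n\le9$ the two equations suffice. An exceptional class is represented by a $J$-holomorphic cycle for every tame $J$, and distinct exceptional classes pair non-negatively.
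\item[(R3)] Let $J$ be tame and let $F$ be a $J$-nef class represented by a symplectic sphere of square zero. Then the $J$-holomorphic cycles in the class $F$ are the fibres of a map to $S^2$. Finitely many fibres are trees of embedded spheres of negative square, and the others form a smooth sphere bundle \cite{LZ,Zh}.
\item[(R4)] After a small isotopy, a symplectic divisor is holomorphic for a tame almost complex structure that is integrable near it \cite{Sik}, \cite[Appendix A]{CZ}.
\end{enumerate}

The next lemma is a standard consequence of Cremona reduction, compare \cite{LiLi}.

\begin{lemma}\label{lem:isotropic}
Let $f$ be a primitive class in a rational surface with $f^2=0$, $[\omega]\cdot f>0$ and $K\cdot f\le0$, which pairs non-negatively with all exceptional classes. Then either $K\cdot f=-2$ and $f$ is represented by a symplectic sphere, or $f=3H-E_1-\dots-E_9$ in some standard basis.
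\end{lemma}

\begin{proof}
This is clear for $S^2\times S^2$. Otherwise write $f=aH-\sum b_iE_i$ in a standard basis with $a>0$ minimal and $b_1\ge b_2\ge\dots\ge0$, setting $b_i=0$ for $i>n$. Then $a\ge b_1+b_2+b_3$ and $\sum b_i\le3a$, so
\[
0=a^2-\sum b_i^2\ \ge\ a^2-b_1^2-b_2^2-b_3(3a-b_1-b_2)\ \ge\ 2(b_1b_2-b_3^2)\ \ge\ 0 .
\]
If $b_3=0$, equality gives $f=H-E_1$. If $b_3>0$, it gives $a=3b_3$ and $b_i\in\{0,b_3\}$ for all $i$.
\end{proof}

We call classes of the first kind \emph{fibre classes}. By (R2) and the lemma, the sum of two exceptional classes with intersection number one is a fibre class.

\subsection{The multiplier}\label{sec:mult}
Let $g$ be a symplectomorphism of order $m$ of a symplectic homology K3 surface $M$. Choose an invariant compatible almost complex structure and a trivialization $\Omega_0$ of the canonical bundle. As $H^1(M;\Z)=0$, we can write $g^*\Omega_0=e^u\Omega_0$. The average of $u$ over the group is a constant $u_0$, and $u-u_0=g^*v-v$ for some function $v$. Then $\Omega=e^{-v}\Omega_0$ satisfies
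\[
g^*\Omega=\zeta\,\Omega,\qquad \zeta=e^{u_0},\qquad \zeta^m=1 .
\]
The number $\zeta$ does not depend on the choices, and it is the multiplier of $g$. At a fixed point it equals the complex determinant of $dg$.

\section{Resolving the quotient}\label{sec:resolve}

In this section and in Section~\ref{sec:determine}, $g$ has prime order $p$, multiplier $\zeta\ne1$, and at least one fixed point. The last condition excludes only free involutions, since for a free action $p$ divides both the Euler characteristic $24$ and the signature $-16$.

\subsection{Discrepancies and rationality}
By the equivariant neighbourhood theorem, we may choose the invariant almost complex structure on $M$ to be K\"ahler near $\Fix g$, with $g$ acting linearly on small balls and on the normal bundles of the fixed surfaces. Let $\pi\colon M\to Z$ be the quotient map.

The image $B$ of the fixed surfaces is a smooth curve, and by adjunction a component of genus $h$ has square $p(2h-2)$. At an isolated fixed point the eigenvalues are $\zeta^a,\zeta^b$ with $a+b\equiv1 \pmod p$. Its image is therefore a cyclic quotient singularity that is not Du Val. Let $Y\to Z$ be the minimal resolution, let $C=\bigcup C_i$ be the union of the exceptional chains, and put $D=B\cup C$. Modifying the K\"ahler potential near $D$ gives a symplectic form on $Y$ that tames the induced almost complex structure $J$; compare \cite{Ch1}.

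Let $-d_i$ be the discrepancy of $C_i$ and set
\[
\Delta=\frac{p-1}{p}\,B+\sum d_iC_i .
\]
The toric description of the resolution shows that $pd_i$ is an integer with $0<pd_i\le p-2$. In particular, a component of $D$ lies in $B$ exactly when its coefficient is $(p-1)/p$.

\begin{proposition}\label{prop:rational}
We have $K_Y=-\Delta$ in $H_2(Y;\Q)$, and $Y$ is rational.
\end{proposition}

\begin{proof}
The section $\Omega^{\otimes p}$ is invariant. It descends to a trivialization of $K_Y^{\otimes p}$ over $Y\setminus D$ with pole divisor $p\Delta$, which gives the formula. As in \cite[Section 3.2]{AH}, positivity of the coefficients gives $K_Y\cdot[\omega_Y]<0$. Since $b_1(Y)=0$, (R1) applies.
\end{proof}

The covering $M\setminus\Fix g\to Y\setminus D$ is the one that extracts a $p$-th root of this trivialization. Its monodromy around a divisor of coefficient $d$ is thus $e^{\pm2\pi id}$, with a fixed sign. It is totally ramified along every component of $D$.

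Now perturb $J$ generically outside a small tubular neighbourhood of $D$. No curve of negative square other than a component of $D$ lies in that neighbourhood, so the usual transversality arguments give:
\begin{enumerate}
\item[(G1)] every irreducible $J$-curve of negative square is a component of $D$ or an exceptional sphere;
\item[(G2)] the union of $D$ with finitely many exceptional $J$-spheres is a symplectic divisor.
\end{enumerate}
The perturbed structure lifts to $M$, where it still has $c_1=0$. By adjunction, an irreducible curve in $M$ of negative square has square $-2$.

\begin{lemma}\label{lem:complex}
If $(Y,D)$ is complex, then $M$ is diffeomorphic to the K3 surface.
\end{lemma}

\begin{proof}
Contract the chains in the complex surface $Y$. This produces cyclic quotient singularities of the same types as before. The covering of $Y\setminus D$ extends to a finite map from a normal complex surface $M'$. This surface is smooth over $B$. It is also smooth over the singular points, where the covering is the universal covering of the link.

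Both $M$ and $M'$ are obtained from the same covering of the complement of a regular neighbourhood of $D$, by gluing in disc bundles fibrewise and by attaching $4$-balls. They are diffeomorphic by Cerf's theorem. Since $b_1=0$, the surface $M'$ is K\"ahler. By Taubes \cite{Tau}, $K_{M'}$ is a Seiberg--Witten basic class, while the only basic class of $M$ is $0$. So $M'$ is a K3 surface.
\end{proof}

\subsection{Rulings}
Given a fibre class $F$, we call a component $D_i$ \emph{horizontal} if $F\cdot D_i>0$.

\begin{lemma}\label{lem:ruling}
Let $D$ be a symplectic divisor in a rational surface $Y$, no component of which is a sphere of square zero. Let $F$ be a fibre class that pairs non-negatively with each component, and assume that the horizontal components are pairwise disjoint. After an isotopy of $D$, there is a smooth map $\phi\colon Y\to S^2$ with fibres in the class $F$, which is a sphere bundle outside finitely many singular fibres, such that:
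\begin{enumerate}
\item The singular fibres consist of exceptional spheres and of all non-horizontal components of $D$, and their union with $D$ has normal crossings. Near each of them there is a complex structure for which $\phi$ and $D$ are holomorphic.
\item Elsewhere $D$ is positively transverse to the fibres, except at finitely many points. Around each of these there are oriented coordinates in which $\phi=z$ and $D=\{z=w^k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $J$ making $D$ holomorphic and satisfying (G1) and (G2). The class $F$ pairs non-negatively with exceptional classes, with the components of $D$, and, by the light cone lemma, with curves of non-negative square. So $F$ is $J$-nef, and (R3) gives a ruling.

Apply (R4) to the union of $D$, the singular fibres and one general fibre, and call the new structure $J'$. The class $F$ is $J'$-nef, as it is represented by a smooth $J'$-sphere. The $J'$-ruling $\phi$ has the same singular fibres, since these already account for $b_2(Y)-2$. A complex neighbourhood of a singular fibre is holomorphically ruled over a disc by curves in the class $F$, and these are the fibres of $\phi$. This proves (1).

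At a tangency of $D$ with a smooth fibre, choose holomorphic coordinates in which the fibre is $\{x=0\}$ and $D=\{x=w^k\}$. Then $\phi=A(w)x+O(|x|^2)$, where $A(w)$ is an orientation preserving real linear map. Put $z=A(0)^{-1}\phi$. In the coordinates $(z,w)$ the divisor is $\{z=w^k+O(|w|^{k+1})\}$. So tangencies are isolated, and cutting off the remainder on a small disc creates no new ones.
\end{proof}

\subsection{A motivating example: involutions}
Involutions show how a ruling of $Y$ determines $M$. Here no homological work is needed, because the rational blow-down removes the components of $D$ that could be in the way.

\begin{theorem}\label{thm:inv}
If $p=2$ and $g$ has a fixed point, then $M$ is diffeomorphic to the K3 surface.
\end{theorem}

\begin{proof}
There are no isolated fixed points, so $D=B$ and $[B]=-2K_Y$. The spheres in $B$ have square $-4$, and the other components have non-negative square. Rationally blow down all the spheres \cite{Gom}, but keep one if $B$ consists only of spheres. We obtain a symplectic manifold $Y'$ and a non-empty symplectic surface $B'$ with $[B']=-2K_{Y'}$ rationally. By (R1), $Y'$ is rational.

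Each surgery replaces a neighbourhood of a $(-4)$-sphere by a disc bundle in $T^*\mathbb{R}P^2$. The double covering extends over it as a disc bundle in $T^*S^2$. So the double cover $M'$ of $Y'$ branched along $B'$ arises from $M$ by regluing disc bundles of Euler number $-2$. Orientation preserving diffeomorphisms of $\mathbb{R}P^3$ are isotopic to the identity \cite{Bon}, hence $M'\cong M$.

If $Y'=\CP^2$, then $B'$ is a symplectic sextic. It is isotopic to a complex one by \cite{ST}, and we are done. Otherwise let $F$ be any fibre class, so that $F\cdot B'=4$. Every component of $B'$ is horizontal: this is clear if $B'$ is one sphere, and follows from the light cone lemma otherwise.

Apply Lemma~\ref{lem:ruling}. Each singular fibre consists of two exceptional spheres, each meeting $B'$ transversally twice. Deforming $z=w^k$ to $z=w^k+\varepsilon w$, we may assume that all tangencies are simple. The composition $M'\to Y'\to S^2$ is then a Lefschetz fibration of genus one, and it is relatively minimal because $M'$ is spin. As $\chi(M')=24$, the theorem of Kas and Moishezon \cite{Moi} identifies $M'$ with the K3 surface.
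\end{proof}

\section{Constructing complex structures}\label{sec:construct}

\subsection{Divisors of height three}
We say that $D$ has \emph{height three} if there is a fibre class $F$ as in Lemma~\ref{lem:ruling} with $F\cdot D=3$, where $D$ is taken with its reduced structure. The terminology is borrowed from \cite{PP}.

\begin{proposition}\label{prop:height}
If $D$ has height three, then $(Y,D)$ is complex.
\end{proposition}

\begin{proof}
Take $\phi$ as in Lemma~\ref{lem:ruling}, and call a fibre \emph{special} if it is singular or tangent to $D$. Near every special fibre there is a complex structure making $\phi$ and $D$ holomorphic. For singular fibres this is part of the lemma. A smooth special fibre contains exactly one tangency. We trivialize $\phi$ near it so that $D$ is $\{z=w^k\}$ near the tangency and is a constant section near the remaining intersection point, if there is one. Then we take a product structure.

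Extend the resulting complex structures on small discs to one on $S^2$. Extend the complex structures on the fibres to a smooth family on all smooth fibres. A non-special fibre is now a Riemann sphere with three distinct marked points. Locally on the base we order these points and send them to $0,1,\infty$. This gives smooth trivializations $U\times\CP^1$ whose transition maps are constant M\"obius transformations. The product structures therefore patch to a complex structure on the complement of the special fibres, for which $D$ is holomorphic.

Near a special fibre the marked points move holomorphically, so there the trivializations are holomorphic for the structure chosen above. The two structures agree, and together they define a complex structure on $Y$.
\end{proof}

\subsection{Halphen configurations}
Three divisors that we will meet do not have height three. For these we prove uniqueness up to deformation. The two reductions used are taken from \cite{MO} and \cite{LM}.

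Two symplectic divisors are \emph{deformation equivalent} if, after a diffeomorphism, they are joined by a path of symplectic forms and symplectic divisors. We call a divisor of spheres in $X_n$ \emph{rigid} if every isometry of $H_2$ that matches $K$ and its components with those of another such divisor is induced by a deformation equivalence.

\begin{lemma}\label{lem:moves}
Let $P\subset X_n$, $n\le9$, be a symplectic divisor of spheres of square $-1$ or $-2$. Let $E$ be an exceptional class that pairs non-negatively with each component. Then $E$ is represented by a sphere $\Sigma$ such that $P\cup\Sigma$ is a symplectic divisor. Moreover, for $n\le 8$:
\begin{enumerate}
\item If $P$ is rigid, then so is $P\cup\Sigma$.
\item Suppose that $\Sigma$ meets $P$ in at most one point, or in two points lying on disjoint components. If the image of $P$ in the blow-down of $\Sigma$ is rigid, then so is $P$.
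\end{enumerate}
\end{lemma}

\begin{proof}
Take a generic tame $J$ making $P$ holomorphic, or a generic path of such structures along a deformation of $P$. Every simple sphere outside $P$ then has $c_1\ge1$. So a stable map in the class $E$ has one simple component $\Gamma$ with $c_1(\Gamma)=1$, and the rest is a combination $N$ of $(-2)$-spheres of $P$.

Suppose that $N\neq0$. The lattice $K^\perp$ is negative semi-definite, so either $N^2<0$, or $N$ is a positive multiple of $-K$ and $E\cdot N>0$. In both cases
\[
\Gamma^2=-1-2E\cdot N+N^2<-1,
\]
which contradicts adjunction. Hence $E$ is represented by a unique embedded sphere, which depends smoothly on $J$. Being tangent to $P$ or passing through a node has real codimension two, so it does not occur along the path. This proves the first claim and (1).

For (2), the first claim provides a corresponding sphere for any divisor with the same homological data. Both divisors are then blow-ups of deformation equivalent divisors. The two centres lie in the same connected stratum: the complement of the divisor, the smooth part of one component, or the unique node of two components. We shrink both blow-ups and carry a small blow-up along the deformation, as in \cite{LM}.
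\end{proof}

\begin{lemma}\label{lem:levi}
A symplectic divisor of spheres in $X_n$, $n\le8$, is rigid if the classes of its components are among $E_i-E_{i+1}$ and $H-E_1-E_2-E_3$.
\end{lemma}

\begin{proof}
For $n=0$ this is the uniqueness of the symplectic structure on $\CP^2$. For $n>0$, the class $E_n$ pairs trivially with all listed classes, except that it pairs to one with $E_{n-1}-E_n$ and, if $n=3$, with $H-E_1-E_2-E_3$. These two classes are orthogonal. Blow down a sphere in the class $E_n$. The components that it meets become exceptional spheres, and the remaining ones form a divisor of the same kind in $X_{n-1}$. That divisor is rigid by induction. Now apply Lemma~\ref{lem:moves}(1) and then (2).
\end{proof}

\begin{proposition}\label{prop:halphen}
Let $T=\sum\mu_i\Theta_i$ be a symplectic divisor of spheres in $X_9$ with $[T]=-pK$. Assume that $p$ and the type of $T$ are $(5,IV^*)$, $(7,III^*)$ or $(11,II^*)$. Let $Y$ be the blow-up at all nodes $\Theta_i\cap\Theta_j$ with $\mu_i+\mu_j=p$, and let $D$ be the proper transform. Then $(Y,D)$ is complex.
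\end{proposition}

\begin{proof}
There is a K\"ahler example $T'$. To obtain it, take a rational elliptic surface with a fibre of the given type and perform a logarithmic transform of multiplicity $p$ on a smooth fibre. We compare $T$ with $T'$, using the notation of Appendix~\ref{app:patterns}.

Fix a node with $\mu_i+\mu_j=p$. By Lemma~\ref{lem:patterns}(1), each of the two surfaces has an exceptional class $E$ with pattern $\delta_i+\delta_j$. The embedding of the root lattice $R$ into $Q$ is unique up to isometry. So there is an isometry of the homology lattices matching $K$, $E$ and all components.

Represent $E$ by a sphere using Lemma~\ref{lem:moves}, and blow it down. In $X_8$ we obtain two exceptional spheres, the images of $\Theta_i$ and $\Theta_j$, together with $(-2)$-spheres in the classes $\alpha_l$ for $l\ne i,j$. The quotient of $R$ by the span of these $\alpha_l$ is generated by $\alpha_i,\alpha_j$ subject to $\mu_i\alpha_i+\mu_j\alpha_j=0$. It is torsion free, since $\mu_i$ and $\mu_j$ are coprime. As $R$ is primitive in $Q=K_{X_8}^\perp$, the $\alpha_l$ span a primitive sublattice, and so they extend to a system of simple roots of $Q$.

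In a suitable standard basis they are therefore as in Lemma~\ref{lem:levi}. By that lemma and Lemma~\ref{lem:moves}(1), the whole divisor in $X_8$ is rigid. Thus the two pairs in $X_8$ are diffeomorphic. From either of them, the corresponding pair $(Y,D)$ is recovered by blowing up all nodes where the multiplicities add up to $p$. For $T'$ this pair is complex.
\end{proof}

\section{Determining the divisor}\label{sec:determine}

In this section $p$ is odd. We show that $(Y,D)$ satisfies the hypothesis of Proposition~\ref{prop:height} or~\ref{prop:halphen}, unless $p=3$ and there are exactly three fixed points. We first find a nef class of square zero orthogonal to the chains. Either it is already the required fibre class, or it exhibits $D$ as coming from at most two curves of Kodaira type in $X_9$.

\subsection{Preparations}
Let $S\subset H^2(M;\Z)$ be the invariant lattice and let $r$ be its rank. The space $H_2(Z;\Q)$ is the orthogonal complement $C^\perp\subset H_2(Y;\Q)$ of the chains. The map $\pi^*$ identifies it with $S\otimes\Q$, multiplying the form by $p$. By Proposition~\ref{prop:rational}, $S$ has signature $(1,r-1)$. Writing $r=22-(p-1)l$, the Lefschetz formula gives
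\begin{equation}\label{eq:lefschetz}
\chi(\Fix g)=2+r-l=24-pl .
\end{equation}
In Appendix~\ref{app:lattice} we show that $S$ contains a non-zero isotropic vector, unless $p=5$, $r=2$ and $\det S=-5$. We treat this case first.

\begin{lemma}\label{lem:five}
If $p=5$, $r=2$ and $\det S=-5$, then $D$ has height three.
\end{lemma}

\begin{proof}
There are two kinds of isolated fixed points. Say that $x$ of them give a $(-5)$-sphere with coefficient $\frac35$, and $y$ of them give a chain $(-3,-2)$ with coefficients $(\frac25,\frac15)$. By \eqref{eq:lefschetz}, $\chi(B)=-1-x-y$. Since $b_2(Y)=2+x+2y$ and $B^2=-5\chi(B)$, the equation $K_Y^2=\Delta^2$ reads
\[
8-x-2y=-\tfrac{16}5\chi(B)-\tfrac95x-\tfrac25y .
\]
This simplifies to $x+2y=2$. As $\chi(B)$ is even, we get $(x,y)=(0,1)$, $\chi(B)=-2$ and $Y=X_3$.

The fixed surfaces are pairwise orthogonal in the anisotropic lattice $S$, so there are at most two. Two of them would have genera $3$ and $0$ and would span a sublattice of determinant $-8$, which is impossible. So $B$ is connected.

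Write the $(-3)$-sphere as $C_1=aH-\sum b_iE_i$. Then $\sum b_i=3a+1$ and $\sum b_i^2=a^2+3$, and the Cauchy--Schwarz inequality gives $a\in\{-1,0\}$. Up to permutation, $C_1$ is $2E_1-H$ or $E_1-E_2-E_3$. A Cremona transformation exchanges these, so we may assume the former. The only class with $C_2^2=-2$, $K\cdot C_2=0$ and $C_1\cdot C_2=1$ is then $C_2=H-E_1-E_2-E_3$. For $F=H-E_1$ we find $F\cdot C_1=1$ and $F\cdot C_2=0$. From $\Delta\cdot F=2$ we get $F\cdot B=2$.
\end{proof}

\begin{lemma}\label{lem:nef}
If $S$ is isotropic, there is a primitive $J$-nef class $f\in H_2(Y;\Z)$ with $f^2=0$, $[\omega_Y]\cdot f>0$ and $f\cdot C_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Denote orthogonal projection to $C^\perp$ by a bar. Let $\omega'$ be a taming form in a rational class and put $h=\overline{[\omega']}$. The difference $h-[\omega']$ is a non-negative combination of the $C_i$. Hence $h^2>0$, and $h\cdot\Gamma>0$ for every irreducible curve $\Gamma\not\subset C$. Among the isotropic $e\in S$ with $\pi^*h\cdot e>0$, choose one for which this pairing is minimal.

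We claim that $e\cdot\pi^*\bar\Gamma\ge0$ for every such $\Gamma$. If $\bar\Gamma^2\ge0$, this is the light cone lemma. Otherwise $\Gamma^2\le\bar\Gamma^2<0$, so $\Gamma$ is a component of $B$ or an exceptional sphere. In the second case $\Delta\cdot\Gamma=1$, so $\Gamma$ meets $D$, and it does so transversally by (G2). The covering is totally ramified there.

In both cases $\Gamma$ thus corresponds to an irreducible invariant curve $\widetilde\Gamma\subset M$, whose class is a positive multiple of $\pi^*\bar\Gamma$. It has negative square, hence square $-2$. If $e\cdot\widetilde\Gamma<0$, reflecting $e$ in $\widetilde\Gamma$ contradicts minimality. This proves the claim, and we take $f$ to be the primitive class with $\pi^*f$ on the ray of $e$.
\end{proof}

We have $K_Y\cdot f=-\frac{p-1}pB\cdot f\le0$, so Lemma~\ref{lem:isotropic} applies. If $f$ is a fibre class, then $B\cdot f=2p/(p-1)$. This forces $p=3$ and $B\cdot f=3$, so $D$ has height three. From now on we assume that
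\[
f=3H-E_1-\dots-E_9\in H_2(X_n;\Z),\qquad Y=X_n .
\]
Since $f$ is nef and $\Delta\cdot f=0$, every component of $D$ is orthogonal to $f$.

\subsection{Reduction to curves of Kodaira type}

\begin{lemma}\label{lem:blowdown}
There is a sequence of blow-downs $\beta\colon Y\to Y_0$ to an almost complex manifold with $H_2(Y_0)=\langle H,E_1,\dots,E_9\rangle$ and $K_{Y_0}=-f$, such that
\[
\beta_*\Delta=\sum_{k=1}^Nc_kT_k .
\]
Here the $T_k$ are disjoint curves of Kodaira type, $[T_k]=m_kf$ with $m_k\geq1$, and $pc_k\in\{1,\dots,p-1\}$. All blown-up points lie over $\bigcup T_k$.
\end{lemma}

\begin{proof}
Represent $E_{10},\dots,E_n$ by $J$-holomorphic cycles. Their components are orthogonal to $f$, so each has negative square or is homologous to a multiple of $f$. By (G1) and (G2), the negative ones form a symplectic divisor together with $D$. Deform $J$ away from $D$ so that it is integrable near this divisor.

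Suppose that we have blown down curves whose total transforms are some of the classes $E_j$, $j\ge10$, and that one such class remains. It pairs to $-1$ with the canonical class. So one of our negative curves has an image that pairs negatively with the canonical class. This image is orthogonal to $f$ and not proportional to it, so it has negative square. By adjunction it is a smooth sphere of square $-1$.

Its total transform lies in $f^\perp$, and therefore equals $E_j+af$ for some $j\ge10$ and $a\in\Z$. By (R2) this class is exceptional. It pairs to $-1$ with $E_j$, so $a=0$. We blow the sphere down and continue until we reach $Y_0$.

The divisor $\beta_*\Delta$ has class $f=-K_{Y_0}$, and its components are orthogonal to $f$. By Kodaira's classification, each connected component is a multiple $c_kT_k$ of a curve of Kodaira type. It has square zero, so its class is proportional to $f$. Looking at a component of multiplicity one gives the claim on $c_k$.

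Finally, $K_Y+\Delta=\beta^*(K_{Y_0}+\beta_*\Delta)$. So at each blow-up, the coefficient of the new curve is the multiplicity of the boundary at the centre minus one. This coefficient is non-negative, so the centre lies on the boundary.
\end{proof}

Put $\epsilon_k=0$ if $T_k$ has type $I_n$, put $\epsilon_k=6$ if it has type $I_n^*$, and put $\epsilon_k=\chi(T_k)$ otherwise. Thus $\epsilon_k=2,3,4,8,9,10$ for the types $II,III,IV,IV^*,III^*,II^*$. Let
\[
\lambda_k=\lfloor p\epsilon_k/12\rfloor ,
\]
and let $\widetilde T_k\subset M$ be the preimage of the image of $\beta^{-1}(T_k)$ in $Z$.

\begin{lemma}\label{lem:basechange}
We have $\chi(\widetilde T_k)=p\chi(T_k)-12\lambda_k$ and $pc_k=p-1-\lambda_k$.
\end{lemma}

\begin{proof}
Take a normal crossing resolution of $T_k$ that dominates $Y$. A divisor of multiplicity $\mu$ in the total transform has coefficient congruent to $c_k\mu$ modulo $\Z$. Up to the unit $\pm pc_k\in\Z/p$, the monodromy of our covering around it is therefore $\mu$. These are the monodromies of the base change $t=u^p$ of an elliptic fibration over the $t$-disc with central fibre $T$ of the same type.

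Normalize the covering, resolve its Hirzebruch--Jung singularities, and contract $(-1)$-curves as long as possible. This procedure depends only on the weighted dual graph and the multiplicities \cite[Chapters III and V]{BHPV}. In our situation it ends with a neighbourhood of $\widetilde T_k$, since $M$ is spin and so has no $(-1)$-curves. In the model it ends with the relatively minimal fibration over the $u$-disc. So $\widetilde T_k$ has the Kodaira type of the new central fibre $\widetilde T$, and the first formula is read off from Kodaira's table.

In the model, the generators $\eta,\eta'$ of the two relative canonical bundles are related by $\eta=u^{-\lambda_k}\eta'$. Hence
\[
t^{-c}\,dt\wedge\eta=p\,u^{\,p-1-\lambda_k-pc}\,du\wedge\eta' .
\]
That is, $K+cT$ pulls back to $K+(pc-p+1+\lambda_k)\widetilde T$. These coefficients are also determined by the graph. In our situation $K_{Y_0}+\beta_*\Delta$ pulls back to $K_M$ with no boundary, which gives the second formula.
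\end{proof}

\begin{proposition}[Main calculation]\label{prop:main}
We have $\sum\lambda_k=p-2$, and one of the following holds:
\begin{enumerate}
\item $N=2$, $m_1=m_2=1$ and $c_1+c_2=1$;
\item $N=1$, $m_1=p$ and $c_1=1/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complement of the $\widetilde T_k$ in $M$ is a $p$-fold covering of the complement of the $T_k$ in $Y_0$. By Lemma~\ref{lem:basechange},
\[
24=p\Big(12-\sum\chi(T_k)\Big)+\sum\big(p\chi(T_k)-12\lambda_k\big)=12p-12\sum\lambda_k .
\]
So $\sum\lambda_k=p-2$, and $\sum pc_k=N(p-1)-(p-2)$. On the other hand $\sum pc_km_k=p$, because $\beta_*\Delta$ has class $f$. Hence $N\le2$, and the two cases follow.
\end{proof}

\subsection{The two cases}
We regard $H_2(Y_0)$ as a sublattice of $H_2(Y)$. A class in it is orthogonal to all curves contracted by $\beta$.

\begin{lemma}\label{lem:two}
If $N=2$, then $D$ has height three.
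\end{lemma}

\begin{proof}
We use the following remark. The reflections in the $(-2)$-components of $T_2$ preserve exceptional classes and fix the components of $T_1$. They generate an affine Weyl group, which can move any class pairing positively with $f$ to one that pairs non-negatively with all components of $T_2$.

Suppose first that one of the two curves, say $T_1$, is not reduced. All coefficients are less than one, so $c_1<\frac12<c_2$, and $T_2$ is reduced. By Lemma~\ref{lem:patterns}(2) with $\kappa=0$, there is a fibre class $F$ that pairs to one with a single component of $T_1$ and trivially with the others. By the remark we may assume that it pairs non-negatively with the components of $T_2$. Then $F\cdot D=1+F\cdot T_2=3$.

It remains to see that the components of $T_2$ have disjoint proper transforms. For type $I_n$ their coefficient is $(p-1)/p$, so they lie in $B$. For types $III$ and $IV$ this follows because $D$ has normal crossings and, as $c_2>\frac12$, contains the first exceptional curve over the singular point.

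Suppose now that both curves are reduced. Then $p-2=\lambda_1+\lambda_2\le2\lfloor p/3\rfloor$, so $p=3$. We may assume that $\lambda_1=1$ and $\lambda_2=0$. Thus $T_1$ has type $IV$ with $c_1=\frac13$, and $c_2=\frac23$, so that the components of $T_2$ belong to $B$.

The triple point of $T_1$ is blown up, giving a curve $E_0$ of coefficient zero, and no other point over $T_1$ is blown up. Take $A,E',E''$ as in Lemma~\ref{lem:patterns}(3), and put $L=A+E'+E''$. By the remark we may assume that $L$ pairs non-negatively with the components of $T_2$. Since $A+E'$ is a fibre class of $Y_0$, the class $A+E'-E_0$ is exceptional. It pairs to one with $E''$, so $F=L-E_0$ is a fibre class. It is orthogonal to the proper transforms $\Theta_i-E_0$ of the components of $T_1$. Hence $F\cdot D=L\cdot T_2=3$.
\end{proof}

\begin{theorem}\label{thm:odd}
If $p$ is odd, then $M$ is diffeomorphic to the K3 surface, unless $p=3$ and $g$ has exactly three fixed points.
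\end{theorem}

\begin{proof}
By Lemma~\ref{lem:complex} it suffices to show that $(Y,D)$ is complex. By Proposition~\ref{prop:height} and the preceding lemmas, only the case $N=1$ is left. Here $\lfloor p\epsilon_1/12\rfloor=p-2$, and the solutions are as follows.
\[
\begin{array}{c|cccc}
p&3&5&7&11\\\hline
\text{first row}&I_n^*&III^*&II^*&\\
\text{second row}&IV&IV^*&III^*&II^*
\end{array}
\]

In the first row, $T_1$ has a component $\Theta_c$ of multiplicity $p-1$. Its proper transform lies in $B$, and so is disjoint from the rest of $D$. Lemma~\ref{lem:patterns}(2) with $\kappa=\delta_c$ gives a fibre class with pattern $2\delta_c+\delta_*$. Thus $D$ has height three.

In the second row with $p=3$, the boundary $\frac13T_1$ has multiplicity at least one only at the triple point. So $D$ consists of three disjoint $(-3)$-spheres, and this is the excluded case.

In the second row with $p=5,7,11$, the boundary $\frac1pT_1$ has multiplicity at least one only at the nodes with $\mu_i+\mu_j=p$. There are $3,2,1$ of these, respectively, and the exceptional curves over them have coefficient zero. So $\beta$ blows up some of these nodes and nothing else, and $B$ is empty. The number of fixed points is one more than the number of nodes blown up. By \eqref{eq:lefschetz} it is congruent to $24$ modulo $p$, that is, to $4,3,2$ respectively. Hence all these nodes are blown up. The map $\beta$ contracts disjoint exceptional spheres, so it can be performed symplectically, and Proposition~\ref{prop:halphen} applies.
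\end{proof}

\section{Corollaries of Theorem \ref{thm:A}}\label{sec:cor}

\subsection{Symmetries of composite order}\label{sec:composite}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Let $g'$ be a power of $g$ of prime order. Along the fixed surface, $dg'$ has eigenvalues $1$ and $\zeta'\ne1$. So the multiplier of $g'$ is non-trivial, and $g'$ is not one of the exceptions.

(2) Every non-trivial power of $g$ has non-trivial multiplier. If $m$ has a prime factor $p\ge5$, Theorem~\ref{thm:A} applies to a power of $g$. Otherwise we may replace $g$ by a power of order $4$, $6$ or $9$.

For order $4$, the involution $g^2$ has a fixed point. Otherwise the whole group would act freely, and the quotient would have Todd genus $\frac12$.

For order $6$, either Theorem~\ref{thm:A} applies to $g^2$, or $g^2$ has exactly three fixed points. In the second case the involution $g^3$ permutes these points and so fixes one of them.

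For order $9$, suppose that $g^3$ has exactly three fixed points. By \eqref{eq:lefschetz}, the orthogonal complement of its invariant lattice has rank $14$. But $g$ acts on this complement with primitive ninth roots of unity as eigenvalues, so the rank is divisible by $6$. This is a contradiction.
\end{proof}

\subsection{Lagrangian pinwheels in the quotient}\label{sec:pinwheel}

A Lagrangian pinwheel $L_{n,q}$, $n\geq2$, has a neighbourhood modelled on the rational homology ball $B_{n,q}$ \cite{Kho,ES}. This ball is the quotient of the Milnor fibre $\{uv=z^n+1\}$ by the group of $n$-th roots of unity acting with weights $(1,-1,q)$. Its first Chern class generates $H^2(B_{n,q};\Z)\cong\Z/n$ by \cite[Lemma 2.13]{ES}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The canonical bundle of $(M\setminus\Fix g)/\langle g\rangle$ is the flat bundle of order $p$ associated with the covering. Hence $n=p$, and the preimage of $B_{p,q}$ in $M$ is its universal cover, the Milnor fibre.

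We perform the rational blow-up on the covering. Outside a compact set, the Milnor fibre is equivariantly symplectomorphic to a part of the cone $\{uv=z^p\}$, on which the group acts through the standard torus. So we can replace the Milnor fibre equivariantly by a neighbourhood of the exceptional chain in the minimal toric resolution of this cone. We obtain a symplectic manifold $M'$ with a symplectomorphism $g'$ of order $p$.

The Milnor fibre and the resolution of a Du Val singularity are diffeomorphic. Every orientation preserving diffeomorphism of their boundary $L(p,p-1)$ is isotopic to the identity or to complex conjugation \cite{Bon}, and therefore extends. So $M'\cong M$. The resolution is crepant, so $c_1(M')=0$.

The $j$-th exceptional curve, $1\le j\le p-1$, has the coordinate $u/z^j$, of weight $1-jq$. For $jq\equiv1\pmod p$ this curve is fixed pointwise by $g'$. Now apply Theorem~\ref{thm:B}(1) to $M'$.
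\end{proof}

\appendix

\section{Isotropic vectors in the invariant lattice}\label{app:lattice}

\begin{lemma}
For odd $p$, the lattice $S$ is isotropic unless $p=5$, $r=2$ and $\det S=-5$.
\end{lemma}

\begin{proof}
Any $x\in S^*$ is the projection of some $\tilde x\in H^2(M;\Z)$, so $px=\sum_jg^j\tilde x\in S$. Thus $S$ is even and $\det S=-p^a$ with $a\le r$. The rank $r=22-(p-1)l$ is even. If $r\ge6$, Meyer's theorem applies.

If $r=4$, then $p\in\{3,7,19\}$, so $-p^a$ is not a square in $\Q_p$. A form in four variables whose determinant is not a square is isotropic over $\Q_p$. At any other prime, $x^2/2$ reduces to a non-degenerate quadratic form in four variables. This has a non-trivial zero, which lifts by Hensel's lemma. As $S$ is indefinite, the Hasse--Minkowski theorem applies.

If $r=2$, then $p\in\{3,5,11\}$, and $S$ is isotropic exactly when $a$ is even. Since $S$ is even, $p^a\equiv1\pmod4$. So $a$ is even unless $p=5$ and $a=1$.
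\end{proof}

\section{Classes with prescribed intersections}\label{app:patterns}

Put $f=-K\in H_2(X_9;\Z)$. Let $T=\sum\mu_i\Theta_i$ be a reducible curve of Kodaira type with $[T]=mf$. The \emph{pattern} of a class $x$ is the vector $(x\cdot\Theta_i)_i$. The \emph{level} of a vector $k$ is $\sum\mu_ik_i$, and $\delta_i$ denotes the $i$-th unit vector.

Let $E$ be an exceptional class with pattern $k$, which has level $m$. The lattice $Q=\langle E,f\rangle^\perp$ is the $E_8$ lattice for the form $(v,w)=-v\cdot w$. We can write
\[
\Theta_i=k_if+\alpha_i,\qquad\alpha_i\in Q,\qquad\sum\mu_i\alpha_i=0 .
\]
The $\alpha_i$ span a root lattice $R\subset Q$. For any index $o$ with $\mu_o=1$, the $\alpha_i$ with $i\ne o$ are simple roots of $R$, with highest root $\theta=-\alpha_o$.

The embeddings of $E_6,E_7,E_8$ into $Q$ are primitive and unique up to isometry. The orthogonal complements of $A_2,D_4,D_5,D_6,E_6,E_7$ in $Q$ are $E_6,D_4,A_3,2A_1,A_2,A_1$, respectively; see \cite{OS}.

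\begin{lemma}\label{lem:patterns}
Let $\kappa$ be an integer vector of level $m-1$.
\begin{enumerate}
\item There are an index $o$ with $\mu_o=1$ and an exceptional class with pattern $\kappa+\delta_o$. If $T$ has type $IV^*$, $III^*$ or $II^*$, every integer vector of level $m$ is the pattern of an exceptional class.
\item If $T$ is not reduced, there is a fibre class with pattern $2\kappa+\delta_*$, where $*$ is an index with $\mu_*=2$.
\item If $T$ has type $IV$ and $m=1$, there are exceptional classes $A,E',E''$ with $A\cdot E'=A\cdot E''=1$ and $E'\cdot E''=0$, whose sum has pattern $(1,1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $v\in Q$, the class $E+v+\frac12(v,v)f$ is exceptional by (R2), and its pattern is $\big(k_i-(v,\alpha_i)\big)_i$. The integer vectors of level zero form the dual lattice $R^*$. The differences of the vectors $\delta_o$ with $\mu_o=1$ represent all classes of $R^*/R$. So the first claim follows already with $v\in R$. If $R$ is primitive, then $Q\to R^*$ is onto, which gives the second claim.

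(2) Let $E$ have pattern $\kappa+\delta_o$. We claim that there are orthogonal roots $\gamma,\gamma'\in Q$ whose sum $w$ satisfies
\[
(w,\alpha_*)=1,\qquad (w,\alpha_i)=0\quad\text{for } i\neq o,*,
\]
for some index $*$ with $\mu_*=2$.

If $R$ is $D_4,D_5,D_6,E_6$ or $E_7$, take $\gamma=\theta$ and any root $\gamma'$ orthogonal to $R$. Then $*$ is the neighbour of $o$. If $R$ is $D_7$ or $D_8$, take $\gamma=e_1+e_2$ and $\gamma'=e_3+e_4$ in the usual coordinates, so that $w$ is the fourth fundamental weight. If $R=E_8$, let $w$ be the fundamental weight of norm four. It belongs to a node of multiplicity two and is a sum of two orthogonal roots.

It follows that $(w,\alpha_o)=-2$. The classes $E+f-\gamma$ and $E+f-\gamma'$ are exceptional and pair to one. Their sum $F=2E+2f-w$ is thus a fibre class. Its pattern is
\[
2(\kappa+\delta_o)+\delta_*-2\delta_o=2\kappa+\delta_* .
\]

(3) By (1) we may assume that $E$ has pattern $\delta_1$. Choose roots $\gamma,\gamma'$ in $R^\perp\cong E_6$ with $(\gamma,\gamma')=1$. Put
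\[
A=E+\Theta_1,\qquad E'=E+f+\gamma,\qquad E''=E+f+\gamma' .
\]
These classes are exceptional and have the stated intersection numbers. Their patterns are $(-1,1,1)$, $\delta_1$ and $\delta_1$.
\end{proof}

\end{document}
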